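\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ZV}{\mathbf{Z}^N_<}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large A coupling proof of the functional central limit\\[1mm]
theorems for vicious walkers}
\vskip 3mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
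We give a short proof of the theorem of Katori and Tanemura that vicious
walkers converge, in the diffusion scaling limit, to a temporally
inhomogeneous system of nonintersecting Brownian motions issued from the
origin. Two systems of vicious walkers can be coupled so that they are never
farther apart than their starting points. This reduces the problem to well
separated walkers, to which Donsker's theorem applies directly, and the limit
is then read off from a Vandermonde determinant. No enumeration of lattice
paths, local limit theorem, strong approximation or tightness estimate is
needed. We also obtain the stochastic differential equation of the limit, the
convergence to Dyson's model when the time horizon tends to infinity, and the
corresponding results with a wall.
\end{small}

\section{Introduction}

Vicious walkers are independent simple random walks on $\Z$ conditioned to
avoid one another for a prescribed number of steps (Fisher \cite{Fis}).
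Their diffusion scaling limit was determined by Katori and Tanemura \cite{KT}.
If $N$ walkers leave a fixed configuration and avoid one another for $L^2T$
steps, then their rescaled paths converge, as $L\to\infty$, to a temporally
inhomogeneous diffusion $\bX(t)$, $t\in[0,T]$, issued from the origin.
If $T$ tends to infinity with $L$, the limit is Dyson's model $\bY(t)$
\cite{Dys}. Parallel results hold when the walkers must also stay on one side
of a wall. In this paper we prove all these statements by a short coupling
argument.

What separates them from Donsker's theorem is the starting point. After
rescaling it collapses to the origin, so that one conditions on an event whose
probability tends to zero. The proofs in \cite{KT} and \cite{DuW} rest on the
exact order of this small probability. We do not estimate it. We move the
starting point instead, using the inequality
\begin{equation}\label{eq:lip}
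\Pi\big(\mu^{\bz}_{L,T},\,\mu^{\bz'}_{L,T}\big)
\le \frac1L\,\max_{k}|z_k-z_k'| .
\end{equation}
Here $\mu^{\bz}_{L,T}$ is the law of the rescaled walkers started from $\bz$,
and $\Pi$ is the Prokhorov distance on path space. For $\bz'$ close to
$\eps L(1,2,\dots,N)$ the conditioning is harmless, and Donsker's theorem
gives the limit of $\mu^{\bz'}_{L,T}$. By \eqref{eq:lip}, replacing $\bz$ by
$\bz'$ costs only $O(\eps)$. Hence $\mu^{\bz}_{L,T}$ is a Cauchy family, and it
converges. Its limit is easy to compute, because for equally spaced starting
points the Brownian transition determinant is a Vandermonde determinant.

The inequality \eqref{eq:lip} is proved by running two Glauber dynamics with
the same random choices. This device is well known, and its sources are given
in Section 2.3. The asymptotics of the nonintersection probability come out as
a consequence of the limit theorem, and we use them only to let $T\to\infty$.

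\section{Statement of Results}

\subsection{Vicious walkers without wall restriction}

Put $W=\{\bx\in\R^N: x_1<\dots<x_N\}$, and let $\ZV$ be the set of integer
points of $W$ whose coordinates all have the same parity. We write $|\bx|$ for
the Euclidean norm, $\|\bx\|=\max_k|x_k|$, and $[a]$ for the integer part
of $a$. Under $P^{\bz}$, $\bz\in\ZV$, the coordinates of
$\bS_j=(S_j^1,\dots,S_j^N)$, $j\ge0$, are independent simple symmetric random
walks with $\bS_0=\bz$. The law of the vicious walkers up to time $m$ is
\[
Q^{\bz}_m=P^{\bz}(\,\cdot\mid\Lambda_m),\qquad
\Lambda_m=\{\bS_j\in W\ \text{for}\ 0\le j\le m\}.
\]
Let $\bS(t)$ be the linear interpolation of $\bS_j$, and let
$C_T=C([0,T]\to\R^N)$, with the norm $\sup_t\|w(t)\|$. We denote by
$\mu^{\bz}_{L,T}$ the law on $C_T$ of the path $t\mapsto L^{-1}\bS(L^2t)$
under $Q^{\bz}_{[L^2T]}$.

Everything will be deduced from the following lemma, whose proof is given in
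Section 4.

\begin{lem}\label{lem:coupling}
Let $m\ge0$ and $\bz,\bz'\in\ZV$ with $\bz-\bz'\in(2\Z)^N$. There is a coupling
of $\bS$ with law $Q^{\bz}_m$ and $\bS'$ with law $Q^{\bz'}_m$ such that
\[
\|\bS_j-\bS'_j\|\le\|\bz-\bz'\|\qquad\text{for all } j\ge0 .
\]
\end{lem}

Brownian motion killed on leaving $W$ has the Karlin--McGregor transition
density \cite{KM}
\[
f(t,\by|\bx)=\det_{1\le i,j\le N}
\Big((2\pi t)^{-1/2}e^{-(x_j-y_i)^2/2t}\Big),\qquad \bx,\by\in W .
\]
Its survival probability is $\cN(t,\bx)=\int_W f(t,\by|\bx)\,d\by$, with
$\cN(0,\bx)=1$. We put
\[
h(\bx)=\prod_{i<j}(x_j-x_i),\qquad \gamma=\deg h=\frac{N(N-1)}2,\qquad
q_t(\by)=t^{-N/2-\gamma}e^{-|\by|^2/2t}h(\by),
\]
\[
c_N=\frac{2^{-N/2}}{\prod_{j=1}^N\Gamma(j/2)},\qquad
c_N'=\frac{(2\pi)^{-N/2}}{\prod_{j=1}^N\Gamma(j)} .
\]
The next two statements are Theorem 2.2 and Corollary 2.3 of \cite{KT}, where
the starting point is fixed. We allow it to vary with $L$.

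\begin{thm}\label{thm:main}
Let $T>0$, and let $\bz_L\in\ZV$ satisfy $\bz_L/L\to\bzero$.

\noindent{\rm(i)} As $L\to\infty$, $\mu^{\bz_L}_{L,T}$ converges weakly to the
law of the continuous Markov process $\bX(t)$, $t\in[0,T]$, with
$\bX(0)=\bzero$ and transition density
\begin{align*}
g(0,\bzero,t,\by)&=c_NT^{\gamma/2}q_t(\by)\,\cN(T-t,\by),\\
g(s,\bx,t,\by)&=\frac{f(t-s,\by|\bx)\,\cN(T-t,\by)}{\cN(T-s,\bx)},
\qquad 0\le s<t\le T,\quad \bx,\by\in W .
\end{align*}
{\rm(ii)} There is a standard $N$-dimensional Brownian motion $\bB(t)$ such that
\[
\bX(t)=\bB(t)+\int_0^t(\nabla_{\bx}\ln\cN)(T-s,\bX(s))\,ds,\qquad t\in[0,T],
\]
and the integral converges absolutely.
\end{thm}

To let $T$ vary, we extend each path in $C_T$ by a constant after time $T$. The
space $C([0,\infty)\to\R^N)$ carries the topology of locally uniform
convergence.

\begin{cor}\label{cor:dyson}
Let $T_L\to\infty$, and let $\bz_L\in\ZV$ satisfy $\bz_L/L\to\bzero$.

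\noindent{\rm(i)} As $L\to\infty$, $\mu^{\bz_L}_{L,T_L}$ converges weakly to the
law of the continuous Markov process $\bY(t)$, $t\ge0$, with $\bY(0)=\bzero$ and
transition density
\[
p(0,\bzero,t,\by)=c_N'\,q_t(\by)h(\by),\qquad
p(s,\bx,t,\by)=\frac{f(t-s,\by|\bx)\,h(\by)}{h(\bx)} .
\]
{\rm(ii)} There is a standard $N$-dimensional Brownian motion $\bB(t)$ such that
\[
Y_i(t)=B_i(t)+\sum_{j\ne i}\int_0^t\frac{ds}{Y_i(s)-Y_j(s)},
\qquad t\ge0,\quad 1\le i\le N .
\]
\end{cor}

\subsection{Vicious walkers with wall restriction}

We now take starting points $\bz\in\ZV$ with $z_1\ge0$, and condition on
\[
\widehat\Lambda_m=\Lambda_m\cap\{S^1_j\ge0\ \text{for}\ 0\le j\le m\}.
\]
This defines $\widehat Q^{\bz}_m$ and $\widehat\mu^{\bz}_{L,T}$. The chamber is
$\widehat W=\{0<x_1<\dots<x_N\}$, and Brownian motion killed on leaving it has
the transition density
\[
\widehat f(t,\by|\bx)=\det_{1\le i,j\le N}
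\Big((2\pi t)^{-1/2}\big(e^{-(x_j-y_i)^2/2t}-e^{-(x_j+y_i)^2/2t}\big)\Big)
\]
(see \cite{KM,Gra}). We put
\[
\widehat h(\bx)=\prod_i x_i\prod_{i<j}(x_j^2-x_i^2),\quad
\widehat\gamma=N^2,\quad
\widehat c_N=\frac1{\prod_{j=1}^N\Gamma(j)},\quad
\widehat c_N^{\,\prime}=\frac{(2/\pi)^{N/2}}{\prod_{j=1}^N\Gamma(2j)},
\]
and define $\widehat\cN$, $\widehat q_t$, $\widehat g$, $\widehat p$ from these
by the formulas of Section 2.1. The following contains Theorem 2.5 and
Corollary 2.6 of \cite{KT}.

\begin{thm}\label{thm:wall}
Lemma \ref{lem:coupling}, Theorem \ref{thm:main} and Corollary \ref{cor:dyson}
hold with wall restriction, each object being replaced by its hatted version.
The equation in Corollary \ref{cor:dyson}\,{\rm(ii)} becomes
\[
\widehat Y_i(t)=B_i(t)+\int_0^t\frac{ds}{\widehat Y_i(s)}
+\sum_{j\ne i}\left\{\int_0^t\frac{ds}{\widehat Y_i(s)-\widehat Y_j(s)}
+\int_0^t\frac{ds}{\widehat Y_i(s)+\widehat Y_j(s)}\right\}.
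\]
\end{thm}

\subsection{Remarks}

\noindent(i)
The proof in \cite{KT} counts nonintersecting paths by a binomial determinant,
expands it by means of Schur functions (symplectic characters for the wall) and
Stirling's formula, and establishes tightness by separate moment estimates.
For general step distributions the problem was studied by Eichelsbacher and
K\"onig \cite{EK} and by Denisov and Wachtel \cite{DW10,DW15}. Duraj and Wachtel
\cite{DuW} proved the functional limit theorem in cones. They use a strong
approximation, the harmonic function and entrance estimates of \cite{DW15}, and
Garbit's construction of the Brownian meander in a cone \cite{Gar}. None of
these tools is used below. On the other hand, those papers treat much more
general walks, whereas our Lemma \ref{lem:coupling} is proved only for simple
ones. A different route to $\bY(t)$, through a path transformation of free
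walks, is due to O'Connell and Yor \cite{OY}. It concerns walks conditioned for
all time from the packed configuration.

\medskip\noindent(ii)
We claim no novelty for the method of Lemma \ref{lem:coupling}. Coupling through
a common dynamics goes back to Holley \cite{Hol}. Cohn, Elkies and Propp
\cite{CEP} used monotonicity to control the effect of boundary values on random
height functions. For nonintersecting bridges, monotone couplings are due to
Corwin and Hammond \cite[Lemmas 2.6 and 2.7]{CH}; see also
\cite[Lemma 3.1]{DFF}. Quantitative forms, which bound the distance between the
coupled paths, appear in \cite{AH} and \cite[Appendix B.3]{ACH}.
Lemma \ref{lem:coupling} is the version with free endpoints.

\medskip\noindent(iii)
The closest argument we know is that of Liao \cite[Section 6.2]{Liao}, who
credits it in turn to earlier work. It proves convergence to nonintersecting
Brownian bridges first for separated endpoints, and then for coalescing ones by
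a monotone sandwich. Denisov, FitzGerald and Wachtel \cite[Section 5]{DFW} use
monotonicity to move the starting point of nonintersecting Brownian motions.
The construction of the meander by letting the starting point tend to the origin
is that of \cite{DIM,Gar}. The reduction to a Vandermonde determinant for
equally spaced points is classical, and is used for instance in \cite{BS}.
Our contribution is to observe that the two-sided bound \eqref{eq:lip} gives
at once the existence of the limit process and the convergence to it, and that
all the limit theorems of \cite{KT} follow.

\medskip\noindent(iv)
The proof of Corollary \ref{cor:dyson} obtains $\bY$ on $[0,T]$ by weighting
$\bX$ with a constant multiple of $h(\bX(T))$. This is the generalized Imhof
relation found in \cite{KT}.

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm:main}}

We use Donsker's theorem, It\^o's formula, Girsanov's theorem and two further
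standard facts. First, the Prokhorov distance
\[
\Pi(\mu,\nu)=\inf\{\delta>0:\ \mu(A)\le\nu(A^\delta)+\delta\
\text{for all Borel sets } A\subset C_T\},
\]
where $A^\delta$ is the $\delta$-neighbourhood of $A$, is a complete metric for
weak convergence on $C_T$ \cite[Theorem 6.8]{Bil}. Two laws that can be coupled
within distance $\delta$ satisfy $\Pi\le\delta$, so Lemma \ref{lem:coupling}
gives \eqref{eq:lip} whenever $\bz-\bz'\in(2\Z)^N$. Second, the normalizing
constants are evaluated by Mehta's integral \cite[(17.6.7)]{Meh}:
\begin{equation}\label{eq:mehta}
\int_W e^{-|\by|^2/2}h(\by)^\beta d\by
=\frac{(2\pi)^{N/2}}{N!}\prod_{j=1}^N
\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)} .
\end{equation}
This equals $1/c_N$ for $\beta=1$ and $1/c_N'$ for $\beta=2$.

Let $\tau$ be the exit time from $W$. For $\bx\in W$, let $\nu^{\bx}$ be the law
on $C_T$ of Brownian motion started from $\bx$ and conditioned on $\{\tau>T\}$.
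Throughout, $L$ may be restricted to any sequence tending to infinity.

\begin{lem}\label{lem:donsker}
If $\bx_L\in\ZV$ and $\bx_L/L\to\bx\in W$, then
$P^{\bx_L}(\Lambda_{[L^2T]})\to\cN(T,\bx)>0$ and
$\mu^{\bx_L}_{L,T}\to\nu^{\bx}$ weakly.
\end{lem}

\begin{proof}
The gap between neighbouring walkers is even and changes by at most $2$ in one
step. Hence $\Lambda_{[L^2T]}$ is exactly the event that the rescaled path
belongs to $A=\{\tau>T\}\subset C_T$. The set $A$ is open and contains the
constant path $\bx$, so it has positive probability for Brownian motion started
from $\bx$. On $\partial A$, one of the gaps $w_{k+1}-w_k$ has minimum zero over
$[0,T]$. This has probability zero, because the minimum of a one-dimensional
Brownian motion has no atoms. Now apply Donsker's theorem to the almost surely
continuous functionals $F1_A$, with $F$ bounded and continuous.
\end{proof}

\begin{lem}\label{lem:cauchy}
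If $\bz_L/L\to\bzero$, then $\mu^{\bz_L}_{L,T}$ converges weakly to a
probability measure $\mu$, and $\Pi(\mu,\nu^{\bx})\le\|\bx\|$ for every
$\bx\in W$.
\end{lem}

\begin{proof}
Fix $\bx\in W$, and let $\bx_L$ be a point of $\bz_L+(2\Z)^N$ nearest to $L\bx$.
For large $L$ it lies in $\ZV$. By \eqref{eq:lip} and Lemma \ref{lem:donsker},
\[
\limsup_{L\to\infty}\Pi(\mu^{\bz_L}_{L,T},\nu^{\bx})
\le\limsup_{L\to\infty}\left\{\frac{\|\bz_L-\bx_L\|}{L}
+\Pi(\mu^{\bx_L}_{L,T},\nu^{\bx})\right\}=\|\bx\| .
\]
Since $\|\bx\|$ can be arbitrarily small, $\mu^{\bz_L}_{L,T}$ is Cauchy as
$L\to\infty$. It therefore converges, and the bound passes to the limit.
\end{proof}

To identify $\mu$ we may approach the origin along any ray in $W$. We choose the
ray through $\brho=(1,2,\dots,N)$.

\begin{lem}\label{lem:vdm}
For $t>0$, as $\eps\downarrow0$,
\[
\frac{f(t,\,\cdot\,|\eps\brho)}{\cN(T,\eps\brho)}\longrightarrow
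c_NT^{\gamma/2}q_t\qquad\text{in } L^1(W).
\]
\end{lem}

\begin{proof}
With $\bv=\eps\by/t$ we have
\[
f(t,\by|\eps\brho)=(2\pi t)^{-N/2}e^{-(|\by|^2+\eps^2|\brho|^2)/2t}
\det_{1\le i,j\le N}(e^{jv_i}).
\]
By Vandermonde's formula and the mean value theorem,
\begin{equation}\label{eq:vdm}
\det_{1\le i,j\le N}(e^{jv_i})=\prod_ie^{v_i}\prod_{i<j}(e^{v_j}-e^{v_i})
=h(\bv)\,e^{O(|\bv|)},
\end{equation}
where the implied constant depends only on $N$. Since
$h(\bv)=(\eps/t)^\gamma h(\by)$, dominated convergence gives
$\eps^{-\gamma}f(t,\cdot\,|\eps\brho)\to(2\pi)^{-N/2}q_t$ in $L^1(W)$.
Taking $t=T$ and integrating with the help of \eqref{eq:mehta}, we get
$\eps^{-\gamma}\cN(T,\eps\brho)\to(2\pi)^{-N/2}T^{-\gamma/2}/c_N$.
Divide the first limit by the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
By Lemma \ref{lem:cauchy}, $\mu^{\bz_L}_{L,T}\to\mu$ as $L\to\infty$, and
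$\nu^{\eps\brho}\to\mu$ as $\eps\downarrow0$. In particular $w(0)=\bzero$ almost
surely under $\mu$. Let $0=t_0<t_1<\dots<t_\ell=T$. Under $\nu^{\eps\brho}$ the
vector $(w(t_1),\dots,w(t_\ell))$ has, on $W^\ell$, the density
\[
\frac{f(t_1,\by_1|\eps\brho)}{\cN(T,\eps\brho)}
\prod_{i=2}^\ell f(t_i-t_{i-1},\by_i|\by_{i-1}).
\]
The integral of the last product over $\by_2,\dots,\by_\ell$ is at most $1$.
So by Lemma \ref{lem:vdm} this density converges in $L^1(W^\ell)$ to
\begin{equation}\label{eq:fdd}
c_NT^{\gamma/2}q_{t_1}(\by_1)\prod_{i=2}^\ell f(t_i-t_{i-1},\by_i|\by_{i-1})
=\prod_{i=1}^\ell g(t_{i-1},\by_{i-1},t_i,\by_i),
\end{equation}
where $\by_0=\bzero$. The equality holds because the factors $\cN$ cancel in
pairs. Thus $\mu$ is the law of a continuous Markov process with transition
density $g$.
\end{proof}

Away from the two ends of the time interval, part (ii) is the usual formula for
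the drift of a Doob transform. The drift is singular at both ends, and the
following lemma controls it there by its sign.

\begin{lem}\label{lem:sde}
Let $u$ be a smooth positive solution of $\partial_tu+\frac12\Delta u=0$ on
$[0,T)\times W$ that vanishes continuously on $[0,T)\times\partial W$, and
suppose that
\begin{equation}\label{eq:mono}
u(t,\bx+\bv)\ge u(t,\bx)\qquad\text{for all }\bx,\bv\in W .
\end{equation}
Let $\bX(t)$, $t\in[0,T]$, be a continuous Markov process with $\bX(0)=\bzero$.
Suppose that for $0<s<t<T$ we have $\bX(s)\in W$ almost surely, and that the
transition density is $f(t-s,\by|\bx)u(t,\by)/u(s,\bx)$. Put
$\bb=\nabla_{\bx}\ln u$. Then $\int_0^T|\bb(r,\bX(r))|\,dr<\infty$ almost
surely, and $\bB(t)=\bX(t)-\int_0^t\bb(r,\bX(r))\,dr$ is a standard Brownian
motion on $[0,T]$.
\end{lem}

\begin{proof}
Let $0<s<t<T$, let $w$ be a Brownian motion started from $\bx\in W$ at time $s$,
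and put $M_r=1_{\{\tau>r\}}u(r,w(r))/u(s,\bx)$. Comparing finite-dimensional
distributions, we see that the law of $\bX$ on $[s,t]$ given $\bX(s)=\bx$ has
density $M_t$ with respect to the law of $w$. In particular $\bX$ stays in $W$
on $[s,t]$. The process $M$ is a continuous martingale, and by It\^o's formula
$dM_r=M_r\,\bb(r,w(r))\cdot dw(r)$ before $\tau$. By Girsanov's theorem for
absolutely continuous measures \cite[Theorem VIII.1.4]{RY},
\[
D(s,t)=\bX(t)-\bX(s)-\int_s^t\bb(r,\bX(r))\,dr,\qquad s\le t<T,
\]
is a Brownian motion in $t$, independent of the past of $\bX$ up to time $s$.

Fix $\bv\in W$. Since $W$ is a cone, \eqref{eq:mono} gives $\bv\cdot\bb\ge0$.
Therefore
\[
\int_s^t\bv\cdot\bb(r,\bX(r))\,dr=\bv\cdot(\bX(t)-\bX(s))-\bv\cdot D(s,t)
\]
increases as $s\downarrow0$ and $t\uparrow T$. The right side is bounded in
probability, so the limit is almost surely finite. As $W$ contains a basis of
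$\R^N$, it follows that $|\bb(r,\bX(r))|$ is integrable on $[0,T]$. Thus $\bB$
is continuous on $[0,T]$, starts from $\bzero$, and has the Brownian increments
$D(s,t)$ for $0<s<t<T$. Hence it is a Brownian motion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
Apply Lemma \ref{lem:sde} to $u(t,\bx)=\cN(T-t,\bx)$. Smoothness, the heat
equation and the boundary condition are inherited from $f$, by differentiating
under the integral sign. Condition \eqref{eq:mono} holds because a path in $W$
remains in $W$ when translated by $\bv\in W$.
\end{proof}

We turn to the case $T_L\to\infty$. Note that $h(\bx)=\det(x_i^{j-1})$. If $\xi$
is a symmetric random variable with all moments, then $E(x+\xi)^{j-1}$ is
$x^{j-1}$ plus a combination of lower powers of $x$. By multilinearity in the
rows, followed by column operations, $h$ is therefore a martingale both along
the free walk and along Brownian motion. In particular $\Delta h=0$. Both
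processes can leave $W$ only through $\partial W$, where $h=0$. Optional
stopping gives
\begin{equation}\label{eq:harm}
E^{\bz}[h(\bS_m);\Lambda_m]=h(\bz),\qquad
\int_Wf(t,\by|\bx)h(\by)\,d\by=h(\bx).
\end{equation}
Put $\overline c=c_N/c_N'$. By Theorem \ref{thm:main} and \eqref{eq:mehta},
\begin{equation}\label{eq:mean}
E\,h(\bX(T))=\overline c\;T^{\gamma/2}.
\end{equation}

\begin{lem}\label{lem:survival}
If $m\to\infty$ and $\bz=\bz_m\in\ZV$ satisfies $\bz/\sqrt m\to\bzero$, then
\[
P^{\bz}(\Lambda_m)=(1+o(1))\,\frac{h(\bz)}{\overline c\;m^{\gamma/2}} .
\]
\end{lem}

\begin{proof}
By \eqref{eq:harm},
$h(\bz)=m^{\gamma/2}P^{\bz}(\Lambda_m)\,Q^{\bz}_m[h(\bS_m/\sqrt m)]$.
By Theorem \ref{thm:main} with $L=\sqrt m$ and $T=1$, the law of
$\bS_m/\sqrt m$ under $Q^{\bz}_m$ converges to that of $\bX(1)$. Let $\bz'$ be a
point of $\bz+(2\Z)^N$ nearest to $\sqrt m\,\brho$. For every $r>0$, Lemmas
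\ref{lem:coupling} and \ref{lem:donsker} give
\[
Q^{\bz}_m\big[\|\bS_m\|^r\big]\le
\frac{E^{\bz'}\big[(\|\bS_m\|+\|\bz-\bz'\|)^r\big]}{P^{\bz'}(\Lambda_m)}
=O(m^{r/2}).
\]
So $h(\bS_m/\sqrt m)$ is uniformly integrable, and by \eqref{eq:mean} its mean
tends to $\overline c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dyson}]
Fix $T>0$ and put $n=[L^2T]$, $m=[L^2T_L]$, $\bz=\bz_L$. Then $m/n\to\infty$.
By the Markov property, on events determined by the first $n$ steps,
$Q^{\bz}_m$ has the density
\[
R_L=\frac{P^{\bz}(\Lambda_n)\,P^{\bS_n}(\Lambda_{m-n})}{P^{\bz}(\Lambda_m)}
\]
with respect to $Q^{\bz}_n$. Apply Lemma \ref{lem:survival} to the three
probabilities. As that lemma holds along every admissible sequence of starting
points, we get, for each $K$,
\[
R_L=(1+o(1))\,\frac{h(\bS_n/L)}{\overline c\;T^{\gamma/2}}
\qquad\text{uniformly on }\{\|\bS_n\|\le KL\}.
\]
By Theorem \ref{thm:main}, under $Q^{\bz}_n$ the rescaled path and $R_L$
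therefore converge jointly in law to $\bX$ and
$R=h(\bX(T))/(\overline c\,T^{\gamma/2})$. The variables $R_L$ are nonnegative
with mean $1$, and $ER=1$ by \eqref{eq:mean}. Hence they are uniformly
integrable \cite[Theorem 3.6]{Bil}. It follows that
\[
\mu^{\bz_L}_{L,T_L}[F]\longrightarrow E[F(\bX)R]
\]
for every bounded continuous function $F$ of the path on an interval $[0,t]$
with $t<T$.

Multiplying \eqref{eq:fdd} by $h(\by_\ell)/(\overline c\,T^{\gamma/2})$ gives
$\prod_{i=1}^\ell p(t_{i-1},\by_{i-1},t_i,\by_i)$. By \eqref{eq:harm}, $p$ is a
transition probability density, and it does not depend on $T$. The limit laws
for different $T$ are thus consistent, and they define the process $\bY$.
Weak convergence on every bounded time interval is weak convergence in
$C([0,\infty)\to\R^N)$, so (i) is proved.

For (ii), apply Lemma \ref{lem:sde} to $\bY$ on each interval $[0,T]$, with
$u=h$. Here $\partial_i\ln h=\sum_{j\ne i}(x_i-x_j)^{-1}$. For $\bv\in W$, all
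the terms of $\bv\cdot\nabla\ln h=\sum_{i<j}(v_j-v_i)/(x_j-x_i)$ are positive.
This gives \eqref{eq:mono}, and it also shows that each integral in (ii) is
finite by itself.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wall}}

Lemma \ref{lem:coupling} with wall restriction is included in Section 4. Add $1$
to the position of every walker. This moves the rescaled path by only $1/L$, and
it turns $\widehat\Lambda_m$ into the event that the walk stays in $\widehat W$
up to time $m$. The set $\widehat W$ is again an open convex cone containing
$\brho$. Section 3.1 now applies to the shifted walk, with hats on all objects,
after the following four changes.

\medskip\noindent(a)
In Lemma \ref{lem:donsker}, the first coordinate counts as one more gap. It is
an integer and changes by $1$ in each step.

\medskip\noindent(b)
In Lemma \ref{lem:vdm}, the entry $e^{jv_i}$ becomes $2\sinh(jv_i)$. The ratio
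$\sinh(jv)/\sinh v$ is a monic polynomial of degree $j-1$ in $2\cosh v$. So for
$\bv\in\widehat W$, \eqref{eq:vdm} is replaced by
\[
\det_{1\le i,j\le N}(2\sinh jv_i)
=\prod_i2\sinh v_i\prod_{i<j}(2\cosh v_j-2\cosh v_i)
=2^N\,\widehat h(\bv)\,e^{O(|\bv|)} .
\]
The last step uses
$\cosh b-\cosh a=2\sinh\frac{b+a}2\sinh\frac{b-a}2$ and
$v\le\sinh v\le ve^v$ for $v\ge0$. The factor $2^N$ cancels in the ratio.

\medskip\noindent(c)
The integral \eqref{eq:mehta} is replaced by \cite[(17.6.6)]{Meh}:
\[
\int_{\widehat W}e^{-|\by|^2/2}\,\widehat h(\by)^\beta d\by
=\frac{2^{N(\beta N-1)/2}}{N!}\prod_{j=1}^N
\frac{\Gamma(1+j\beta/2)\,\Gamma((1+j\beta)/2)}{\Gamma(1+\beta/2)} .
\]
By the duplication formula this equals $1/\widehat c_N$ for $\beta=1$ and
$1/\widehat c_N^{\,\prime}$ for $\beta=2$.

\medskip\noindent(d)
We have $\widehat h(\bx)=\det(x_i^{2j-1})$. For symmetric $\xi$,
$E(x+\xi)^{2j-1}$ is $x^{2j-1}$ plus a combination of lower odd powers, so
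\eqref{eq:harm} follows as before. Moreover $\widehat h$ is the product of the
linear forms $x_i$ and $x_j\pm x_i$ $(i<j)$, all positive on $\widehat W$.
Hence $\bv\cdot\nabla\ln\widehat h$ is again a sum of positive terms for
$\bv\in\widehat W$, and $\nabla\ln\widehat h$ is the drift stated in
Theorem \ref{thm:wall}. \qed

\section{Proof of Lemma \ref{lem:coupling}}

We treat the cases with and without the wall together, and may assume $m\ge1$.
Let $\Omega(\bz)$ be the finite set of trajectories $s=(s^k_j)$, $0\le j\le m$,
$1\le k\le N$, that start from $\bz$ and satisfy $\Lambda_m$
(resp.\ $\widehat\Lambda_m$). The first $m$ steps of the vicious walkers are
uniformly distributed on $\Omega(\bz)$. This set contains the \emph{top
trajectory} $s^k_j=z_k+j$.

For a site $(j,k)$ with $j\ge1$, put
\begin{equation}\label{eq:update}
\begin{aligned}
a^-(s)&=\max\{s^k_{j-1}-1,\ s^k_{j+1}-1,\ s^{k-1}_j+2\},\\
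a^+(s)&=\min\{s^k_{j-1}+1,\ s^k_{j+1}+1,\ s^{k+1}_j-2\},
\end{aligned}
\end{equation}
omitting any term whose indices are out of range. If there is a wall and $k=1$,
include in the maximum the element of $\{0,1\}$ that has the parity of $z_1+j$.
This constant is the same for $\bz$ and $\bz'$. All entries at time $j$ have the
same parity, so $a^+-a^-\in\{0,2\}$. The numbers $a^\pm(s)$ do not depend on
$s^k_j$, and they are exactly the values that can be given to $s^k_j$ without
leaving $\Omega(\bz)$.

Define a Markov chain on $\Omega(\bz)$ as follows. Choose one of the $mN$ sites
uniformly, toss a fair coin, and replace $s^k_j$ by $a^-(s)$ or $a^+(s)$
according to the coin. The chain stays put with probability at least $1/2$.
The probability of moving from $s$ to $\widetilde s\ne s$ is $1/(2mN)$ if the two
differ at a single site, and $0$ otherwise. So the transition matrix is
symmetric.

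The chain is also irreducible. If $s$ is not the top trajectory, let $k$ be the
largest index of a walker that makes a downward step, and let the last such step
of this walker end at time $j$. Then $s^k_{j-1}=s^k_j+1$. If $j<m$, then
$s^k_{j+1}=s^k_j+1$. If $k<N$, then $s^{k+1}_j=z_{k+1}+j\ge s^k_j+4$. Hence
$a^+(s)=s^k_j+2$, and this entry can be raised. Repeating the operation leads
from any $s$ to the top trajectory. Consequently the law of the chain converges
to the uniform law on $\Omega(\bz)$.

Now run the chains on $\Omega(\bz)$ and $\Omega(\bz')$ from their top
trajectories, with the same sites and the same coins. Initially, corresponding
entries differ by at most $\delta=\|\bz-\bz'\|$. If the terms of two finite
lists differ by at most $\delta$, then so do their maxima and their minima.
By \eqref{eq:update}, the bound is therefore preserved at every update. The
joint laws of the two chains are thus carried by the finite set
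\[
\Big\{(s,s')\in\Omega(\bz)\times\Omega(\bz'):\
\max_{j,k}|s^k_j-s'^{\,k}_j|\le\delta\Big\}.
\]
Any subsequential limit of these joint laws is carried by the same set and has
uniform marginals. This couples the first $m$ steps. After time $m$ the steps
are unconditioned, and we use the same ones for both systems. \qed

\end{document}
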